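\documentclass[11pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\calI}{{\mathcal I}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gmn}{G_{m,n}}
\newcommand{\Umn}{U_{m,n}}
\newcommand{\M}{{\operatorname{M}}}
\newcommand{\Mn}{\M_n}
\newcommand{\Mnm}{(\Mn)^m}
\newcommand{\GLn}{{\operatorname{GL}_n}}
\newcommand{\PGLn}{{\operatorname{PGL}_n}}
\newcommand{\Var}{\textit{Var}}
\newcommand{\PI}{\textit{PI}}
\newcommand{\Bir}{\textit{Bir}}
\newcommand{\CS}{\textit{CS}}
\newcommand{\numberedpar}{\par\refstepcounter{equation}\medskip
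  \noindent{\bf\theequation. }}

\begin{document}

\title[Prime PI-algebras as coordinate rings]
{Prime PI-algebras as coordinate rings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichstein and Vonessen constructed an anti-equivalence between finitely
generated prime algebras of PI-degree $n$ and certain $\PGLn$-stable
varieties of tuples of $n\times n$ matrices. We give a short proof of their
theorem which needs no invariant theory, trace rings or central polynomials.
Its main step combines Cramer's rule for the Capelli polynomial with the
extension theorem for places. We also reprove the birational form of the
theorem, which relates central simple algebras to generically free
$\PGLn$-varieties. Both proofs work in every characteristic; for the
birational form this answers questions of Vonessen.
\end{abstract}

\maketitle
\tableofcontents

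\section{Introduction}

A finitely generated commutative domain over an algebraically closed field
is a ring of functions on an irreducible affine variety. Reichstein and
Vonessen~\cite{rv} showed that the same is true of finitely generated prime
algebras with a polynomial identity, if the functions are allowed to take
values in matrices. Their proof draws on a large part of the structure theory
of PI-rings and of the invariant theory of matrices. The purpose of this
paper is to replace that machinery by linear algebra and one valuation ring.

We first fix the terminology. The base field $k$ is algebraically closed, of
any characteristic, and $n\ge1$ is a fixed integer. Algebras and their
homomorphisms are unital. We abbreviate $\Mn(k)$ to $\Mn$ and $\PGLn(k)$ to
$\PGLn$. For $m\ge2$, let $\Umn\subset\Mnm$ be the set of $m$-tuples that
generate the $k$-algebra $\Mn$. An \emph{$n$-variety} is a closed subset $X$
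of some $\Umn$ which is stable under simultaneous conjugation. The $m$
projections $\Mnm\lra\Mn$ generate the \emph{algebra of generic matrices}
$\Gmn$. Its elements that vanish on $X$ form an ideal $\calI(X)$, and
\[ k_n[X]=\Gmn/\calI(X) \]
is the \emph{PI-coordinate ring} of $X$; it is an algebra of maps $X\lra\Mn$.
A \emph{regular map} from $X$ to an $n$-variety $Y\subset U_{l,n}$ is a map
$f\colon X\lra Y$ whose $l$ components lie in $k_n[X]$. Finally, the
\emph{PI-degree} of a prime PI-algebra is the degree of its total ring of
fractions, which is a central simple algebra. Consider the following two
categories.

\smallskip
$\Var_n$: the objects are the irreducible $n$-varieties, and the morphisms
are the regular maps.

\smallskip
$\PI_n$: the objects are the finitely generated prime $k$-algebras of
PI-degree~$n$. The morphisms are the $k$-algebra homomorphisms
$\alpha\colon R\lra S$ such that $\phi\circ\alpha$ is surjective for every
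surjective $k$-algebra homomorphism $\phi\colon S\lra\Mn$.

\begin{thm}[Reichstein--Vonessen]\label{thm1}
Sending $X$ to $k_n[X]$, and a regular map $f$ to the homomorphism
$f^*\colon p\mapsto p\circ f$, gives a contravariant equivalence from
$\Var_n$ to $\PI_n$.
\end{thm}

This is \cite[Theorem~1.1]{rv}, as corrected and extended to prime
characteristic by Vonessen~\cite{v}. The original statement admitted all
$k$-algebra homomorphisms as morphisms of $\PI_n$, and in that form it is
false for $n\ge2$; see Remark~\ref{rem.correction}. The morphisms above are
exactly the homomorphisms that come from regular maps.
Theorem~\ref{thm1} is proved in Section~\ref{sect.reg}.

The theorem has a birational companion. For an irreducible $\PGLn$-variety
$X$, let $k_n(X)$ be the algebra of equivariant rational maps
$X\dashrightarrow\Mn$. We call $X$ \emph{generically free} if, for all $x$ in
a dense open subset, the orbit map $g\mapsto gx$ is injective and has
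injective differential. Equivalently, the scheme-theoretic stabilizer of $x$
is trivial. In characteristic zero the condition on the differential follows
from injectivity. The relevant categories are now these.

\smallskip
$\Bir_n$: the objects are the irreducible generically free $\PGLn$-varieties,
and the morphisms are the dominant equivariant rational maps.

\smallskip
$\CS_n$: the objects are the central simple algebras of degree $n$ over
finitely generated extension fields of $k$, and the morphisms are all
$k$-algebra homomorphisms.

\begin{thm}\label{thm2}
Sending $X$ to $k_n(X)$, and $f$ to $f^*\colon a\mapsto a\circ f$, gives a
contravariant equivalence from $\Bir_n$ to $\CS_n$.
\end{thm}

In characteristic zero this is \cite[Theorem~1.2]{rv}. In prime
characteristic, Vonessen~\cite{v} obtained partial versions and listed four
questions standing in the way of the full statement. The proof in
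Section~\ref{sect.ratl} answers them; see Remark~\ref{rem.questions}.

The proof of Theorem~\ref{thm1} in \cite{rv,v}, the only earlier one known to
us, passes from $\Gmn$ to its trace ring, and from there to the categorical
quotient of $\Mnm$ by $\PGLn$. It uses the central polynomials of Formanek
and Razmyslov, Procesi's description of the equivariant maps $\Mnm\lra\Mn$
(and Donkin's theorem in prime characteristic), the results of Amitsur--Small
and of Schelter on trace rings, Artin's theorem on closed orbits, the
Amitsur--Procesi Nullstellensatz, and the separation of closed stable sets by
invariants. None of these is used here. We obtain the variety of a given
algebra by conjugating a splitting with a generic matrix, which makes it
irreducible by construction (Section~\ref{sect.irred}). We then show that
every surjection $k_n[X]\lra\Mn$ is a specialization of a conjugate of the
generic point of $X$, and so is a point of $X$ (Section~\ref{sect.null}).
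Theorem~\ref{thm1} is a formal consequence of these two facts. For
Theorem~\ref{thm2}, one lemma of linear algebra replaces Rosenlicht's theorem
and the results that \cite{rv} quotes from~\cite{reichstein}. The textbook
theorems on which we rely are stated in~\ref{prel.quoted}.

The devices we combine are all old. That a polynomial alternating in $n^2$
variables absorbs scalars is an idea of Razmyslov~\cite{razmyslov}. In the
form of Cramer's rule for an alternating \emph{central} polynomial, it
underlies the short proofs of the Artin--Procesi theorem due to Amitsur,
Rowen and Schelter; see \cite[Chapter~1]{rowen}. Our
Proposition~\ref{prop.place} is a close relative of that theorem, which
originates in~\cite{artin1}. The saving here comes from the observation that
centrality is unnecessary: a value of the Capelli polynomial that maps to a
nonzero idempotent does the same job. Reducing a representation by means of a
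stable lattice over a valuation ring is classical; for specialization
arguments of this kind in PI-theory, see Bergman and Small~\cite{bs} and
Artin~\cite{artin2}. Generic conjugation is in the spirit of Procesi's
universal representations~\cite{procesi}, and Lemma~\ref{lem.descent} rests
on the familiar minimal support argument of Galois descent.
Proposition~\ref{prop.free}(a) is due to Reichstein~\cite{reichstein} in
characteristic zero. Its main content, the existence of enough equivariant
rational maps, was extended to prime characteristic by
Domokos~\cite{domokos}.

\section{Preliminaries}

Throughout, $N=n^2$, and all fields contain $k$. Homomorphisms of commutative
rings are applied to matrices entry by entry.

\numberedpar\label{prel.quoted}{\bf Quoted results.}
Apart from Hilbert's Nullstellensatz and the elementary language of
varieties, the proof of Theorem~\ref{thm1} uses three facts. The first is
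already needed to define the PI-degree.

\smallskip
(P) \emph{Posner's theorem}~\cite{posner}. A prime PI-algebra $R$ has a
classical total ring of fractions $A$, which is simple and finite-dimensional
over its center~$K$.

Note that then $A=KR$, because the finite-dimensional $K$-algebra $KR$
contains the inverse of each of its elements that is invertible in $A$.

\smallskip
(S) \emph{Splitting fields and Skolem--Noether} \cite[Chapter~2]{gs}. Let $A$
be central simple of degree $n$ over $K$. Then $A\otimes_KE\simeq\Mn(E)$ for
some finite Galois extension $E/K$. For any field extension $E/K$, any two
$K$-algebra homomorphisms $A\lra\Mn(E)$ are conjugate under $\GLn(E)$.

\smallskip
(V) \emph{Extension of places} \cite[Theorem~5.21]{am}. A homomorphism from a
subring $C$ of a field $L$ to an algebraically closed field extends to a
valuation ring of $L$ containing $C$.

\smallskip
For Theorem~\ref{thm2} we need one more.

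\smallskip
(B) A morphism of irreducible varieties which, on a dense open subset, is
injective and has injective differentials, is birational onto the closure of
its image. (The extension of function fields is both purely inseparable and
separable; see \cite[Theorems~5.1.6 and~4.3.6]{springer}.)

\numberedpar\label{prel.capelli}{\bf The Capelli polynomial.}
For three $q$-tuples $u,y,z$ of non-commuting variables, put
\[ c_q(u;y,z)=\sum_{\sigma\in S_q}\sgn(\sigma)\,
   (y_1u_{\sigma(1)}z_1)\cdots(y_qu_{\sigma(q)}z_q)\,. \]
This polynomial is linear in each variable and alternating in
$u_1,\dots,u_q$. In an algebra over a field, it therefore vanishes whenever
$u_1,\dots,u_q$ are linearly dependent.

List the $n\times n$ matrix units as $\epsilon_1,\dots,\epsilon_N$, and write
$b[s]$ for the coefficient of $\epsilon_s$ in a matrix $b$. If
$\epsilon_s=e_{ij}$, put $\epsilon'_s=e_{1i}$ and $\epsilon''_s=e_{j1}$. Then
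$\epsilon'_s\,b\,\epsilon''_s=b[s]\,e_{11}$, so for any matrices
$b_1,\dots,b_N$,
\begin{equation}\label{e.capelli}
c_N(b_1,\dots,b_N;\epsilon',\epsilon'')
   =\det\bigl(b_q[s]\bigr)_{q,s}\cdot e_{11}\,.
\end{equation}

We call a $k$-subalgebra of $\Mn(L)$ \emph{spanning} if it spans $\Mn(L)$
over the field~$L$.

\begin{lem}\label{lem.span}
{\upshape(a)} Let $R\subset\Mn(L)$ be spanning, and let
$\alpha\colon R\lra\M_{n'}(L')$ be an injective $k$-algebra homomorphism,
where $L'$ is a field. Then $n'\ge n$, and if $n'=n$ then $\alpha(R)$ is
spanning.

{\upshape(b)} A $k$-algebra $R$ is prime of PI-degree $n$ if and only if it
is isomorphic to a spanning subalgebra of $\Mn(L)$ for some field $L$.
\end{lem}

\begin{proof}
(a) By \eqref{e.capelli}, $c_N$ is not an identity of $\Mn(L)$. Being
multilinear, it is not an identity of $R\simeq\alpha(R)$. Hence $\alpha(R)$
contains $n^2$ elements that are linearly independent over $L'$.

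(b) If $R$ is prime of PI-degree $n$, then by (P) and (S) it is a spanning
subalgebra of $A\otimes_KE\simeq\Mn(E)$. Conversely, let $R\subset\Mn(L)$ be
spanning. It is prime, since $aRb=0$ implies $a\Mn(L)b=0$, and it satisfies
the identity $c_{N+1}$. If $n'$ is its PI-degree, we have just seen that $R$
is also a spanning subalgebra of some $\M_{n'}(E)$. Applying (a) in both
directions gives $n'=n$.
\end{proof}

\numberedpar\label{prel.cov}{\bf Covariants.}
Suppose $\PGLn$ acts on a field $L$ by $k$-automorphisms
$f\mapsto{}^\gamma\!f$. Then it acts on the ring $\Mn(L)$ by
\[ \gamma*a=\gamma\,({}^\gamma a)\,\gamma\inv\,. \]
We call the fixed elements \emph{covariants}; thus $a$ is a covariant if
${}^\gamma a=\gamma\inv a\gamma$ for all $\gamma$. There are two examples to
keep in mind.

If $X$ is an irreducible $\PGLn$-variety and $L=k(X)$, with
${}^\gamma\!f(x)=f(\gamma\inv x)$, then the algebra of covariants is
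$k_n(X)$.

If $E$ is any field and $t=(t_{ij})$ is an $n\times n$ matrix of
indeterminates, let $E(\PGLn)$ be the field generated over $E$ by the ratios
$t_{ij}/t_{11}$. Let $\gamma$ act trivially on $E$ and send $t$ to
$\gamma\inv t$. Then $tat\inv$ is a covariant for every $a\in\Mn(E)$.

\section{Irreducible $n$-varieties and their coordinate rings}
\label{sect.irred}

To any $N$ monomials $p_1,\dots,p_N\in\Gmn$ we attach the polynomial function
\[ \Delta(x)=\det\bigl(p_q(x)[s]\bigr)_{q,s} \]
on $\Mnm$. A tuple $\xi\in\Mn(L)^m$ generates a spanning subalgebra if and
only if $\Delta(\xi)\ne0$ for some such $\Delta$. Taking $L=k$, we see that
$\Umn$ is the union of the open sets $\{\Delta\ne0\}$.

For an irreducible $n$-variety $X$, we regard $k_n[X]$ as a subalgebra of
$\Mn(k(X))$. It is generated by the restrictions to $X$ of the $m$
projections.

\begin{lem}\label{lem.prime}
If $X$ is an irreducible $n$-variety, then $k_n[X]$ is an object of $\PI_n$.
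\end{lem}

\begin{proof}
Some $\Delta$ is not identically zero on $X$, so $k_n[X]$ is spanning. Now
apply Lemma~\ref{lem.span}(b).
\end{proof}

\begin{lem}\label{lem.locus}
Let $\PGLn$ act on a field $L$ by $k$-automorphisms, and let
$\xi=(\xi_1,\dots,\xi_m)$, $m\ge2$, be a tuple of covariants generating a
spanning subalgebra of $\Mn(L)$. Then there is an irreducible $n$-variety
$X_\xi\subset\Umn$ such that a polynomial $f\in k[\Mnm]$ vanishes on $X_\xi$
if and only if $f(\xi)=0$. Moreover,
\[ \calI(X_\xi)=\{p\in\Gmn\mid p(\xi)=0\}\,, \]
and evaluation at $\xi$ identifies $k(X_\xi)$, equivariantly, with the
subfield of $L$ generated over $k$ by the entries of $\xi$.
\end{lem}

\begin{proof}
The homomorphism $k[\Mnm]\lra L$, $f\mapsto f(\xi)$, is equivariant, because
the $\xi_i$ are covariants. Its kernel is thus a $\PGLn$-stable prime ideal,
that is, the ideal of a $\PGLn$-stable irreducible closed set
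$V\subset\Mnm$. Since some $\Delta(\xi)$ is nonzero, $X_\xi=V\cap\Umn$ is
nonempty, and hence dense in $V$. This proves the first assertion and the
last. The formula for $\calI(X_\xi)$ follows on taking for $f$ the entries
of~$p$.
\end{proof}

\begin{thm}\label{thm.exist}
Let $R$ be a prime $k$-algebra of PI-degree $n$ generated by
$r_1,\dots,r_m$, where $m\ge2$. Then there are an irreducible $n$-variety
$X\subset\Umn$ and an isomorphism $k_n[X]\simeq R$ taking the $i$-th
projection to $r_i$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem.span}(b) we may assume that $R$ is a spanning subalgebra of
some $\Mn(E)$. Put $L=E(\PGLn)$ and $\xi_i=t\,r_i\,t\inv$. These covariants
generate the spanning subalgebra $tRt\inv\simeq R$ of $\Mn(L)$. Take
$X=X_\xi$.
\end{proof}

\section{Places and the Nullstellensatz}
\label{sect.null}

The next proposition is the main step of the paper.

\begin{prop}\label{prop.place}
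Let $L$ be a field, $R$ a $k$-subalgebra of $\Mn(L)$, and
$\phi\colon R\lra\Mn$ a surjective $k$-algebra homomorphism. Then there are a
$k$-subalgebra $\calO\subset L$, a $k$-algebra homomorphism
$\pi\colon\calO\lra k$, and $g\in\GLn(L)$, such that
\[ grg\inv\in\Mn(\calO)\quad\text{and}\quad\phi(r)=\pi(grg\inv)
   \qquad\text{for all $r\in R$.} \]
\end{prop}

\begin{proof}
Choose $N$-tuples $w,y,z$ of elements of $R$ which $\phi$ maps to
$\epsilon,\epsilon',\epsilon''$, and put $d=c_N(w;y,z)\in R$. By
\eqref{e.capelli}, $\phi(d)=e_{11}$. In particular $d\ne0$, so
$w_1,\dots,w_N$ is an $L$-basis of $\Mn(L)$. Write each $r\in R$ as
\begin{equation}\label{e.coord}
r=\sum_s\lambda_s(r)\,w_s\,,\qquad\lambda_s(r)\in L\,.
\end{equation}
Since $c_N$ is alternating, substituting $r$ for $w_s$ in $c_N(w;y,z)$ yields
$\lambda_s(r)d$. Hence, by \eqref{e.capelli} again,
\begin{equation}\label{e.cramer}
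\lambda_s(r)\,d\in R\qquad\text{and}\qquad
\phi\bigl(\lambda_s(r)\,d\bigr)=\phi(r)[s]\;e_{11}\,.
\end{equation}

Let $C$ be the set of all $\lambda\in L$ for which there are $j\ge1$ and
$\beta\in k$ with
\[ \lambda d^j\in R\qquad\text{and}\qquad\phi(\lambda d^j)=\beta e_{11}\,. \]
As $\phi(d)=e_{11}$ is idempotent, this condition persists, with the same
$\beta$, when $j$ is increased. So $\pi(\lambda)=\beta$ is well defined. The
equalities $(\lambda+\mu)d^j=\lambda d^j+\mu d^j$ and
$\lambda\mu d^{2j}=(\lambda d^j)(\mu d^j)$ show that $C$ is a $k$-subalgebra
of $L$ and that $\pi\colon C\lra k$ is a $k$-algebra homomorphism. By
\eqref{e.cramer},
\[ \lambda_s(r)\in C\qquad\text{and}\qquad\pi(\lambda_s(r))=\phi(r)[s]\,. \]
Using (V), extend $\pi$ to a valuation ring $\calO$ of $L$.

Consider the finitely generated $\calO$-module
$\Lambda=\sum_sw_s\calO^n\subset L^n$. By \eqref{e.coord} it equals
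$\sum_{r\in R}r\calO^n$, so it is $R$-stable and contains $\calO^n$. A minimal
generating set of $\Lambda$ is linearly independent over $L$: dividing a
nontrivial relation by a coefficient of least value would express one
generator as an $\calO$-combination of the others. Thus
$\Lambda=g\inv\calO^n$ for some $g\in\GLn(L)$, and
$gRg\inv\subset\Mn(\calO)$.

Now $\psi(r)=\pi(grg\inv)$ defines a $k$-algebra homomorphism $R\lra\Mn$, and
\eqref{e.coord} gives
\[ \psi(r)=\sum_s\phi(r)[s]\;\psi(w_s)\,. \]
Hence $\psi$ vanishes on the kernel of $\phi$, so $\psi=\theta\circ\phi$ for a
$k$-algebra endomorphism $\theta$ of $\Mn$. By (S), there is an
$h\in\GLn(k)$ with $\theta(b)=hbh\inv$ for all $b$. Replacing $g$ by
$h\inv g$ makes $\psi$ equal to $\phi$.
\end{proof}

\begin{prop}\label{prop.points}
Let $X\subset\Umn$ be an irreducible $n$-variety. The surjective $k$-algebra
homomorphisms $k_n[X]\lra\Mn$ are exactly the evaluations
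$\phi_x\colon p\mapsto p(x)$ at the points $x\in X$.
\end{prop}

\begin{proof}
Each $\phi_x$ is surjective, because $x\in\Umn$. Conversely, let $\phi$ be a
surjection. Put $L=k(X)$, let $\xi\in\Mn(L)^m$ be the tuple of projections,
and let $x=\phi(\xi)$. Then $x\in\Umn$, and it suffices to show that
$x\in X$. By Proposition~\ref{prop.place}, $x=\pi(g\xi g\inv)$.

Let $f\in k[\Mnm]$ vanish on $X$. Since $X$ is stable under conjugation,
$f(h\xi h\inv)=0$ for all $h\in\GLn(k)$. After multiplication by a power of
$\det h$, this is a polynomial equation in the entries of $h$, with
coefficients in $L$. As $k$ is infinite, it holds for all $h\in\GLn(L)$.
Therefore
\[ f(x)=\pi\bigl(f(g\xi g\inv)\bigr)=0\,. \]
So $x$ lies in the closure of $X$. Since $X$ is closed in $\Umn$, we get
$x\in X$.
\end{proof}

We record the Nullstellensatz of \cite[Theorem~5.7(a)]{rv}, which will be
used for Theorem~\ref{thm2}. For an ideal $J\subset\Gmn$, let $\calZ(J)$ be
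the set of its common zeros in $\Umn$.

\begin{thm}\label{thm.null}
The map $X\mapsto\calI(X)$ is a bijection from the irreducible $n$-varieties
in $\Umn$ to the ideals $J$ for which $\Gmn/J$ is prime of PI-degree $n$. Its
inverse is $J\mapsto\calZ(J)$.
\end{thm}

\begin{proof}
The map is well defined by Lemma~\ref{lem.prime} and surjective by
Theorem~\ref{thm.exist}. Proposition~\ref{prop.points} says that
$\calZ(\calI(X))=X$.
\end{proof}

\section{Regular maps}
\label{sect.reg}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem.prime} and Theorem~\ref{thm.exist}, the objects of $\PI_n$
are, up to isomorphism, exactly the algebras $k_n[X]$ with $X$ in $\Var_n$.
(Every $k$-algebra isomorphism between them is an isomorphism in $\PI_n$.) It
remains to show that $f\mapsto f^*$, which clearly respects identities and
reverses composition, is a bijection from the regular maps $X\lra Y$ to the
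morphisms $k_n[Y]\lra k_n[X]$ of $\PI_n$. Let $Y\subset U_{l,n}$, and let
$\eta_1,\dots,\eta_l\in k_n[Y]$ be the projections.

If $f$ is regular, then $\phi_x\circ f^*=\phi_{f(x)}$ is surjective for every
$x\in X$. By Proposition~\ref{prop.points}, $f^*$ is therefore a morphism of
$\PI_n$. It determines $f$, whose components are the $f^*(\eta_i)$.

Conversely, let $\alpha\colon k_n[Y]\lra k_n[X]$ be a morphism of $\PI_n$,
and put $f=(\alpha(\eta_1),\dots,\alpha(\eta_l))$. For $x\in X$, the
homomorphism $\phi_x\circ\alpha$ is surjective, so by
Proposition~\ref{prop.points} it equals $\phi_y$ for some $y\in Y$. Applying
both sides to the $\eta_i$ gives $f(x)=y$. Thus $f$ is a regular map
$X\lra Y$, and $f^*=\alpha$ because the two agree on the generators $\eta_i$.
\end{proof}

\begin{remark}\label{rem.correction}
For $n\ge2$, Vonessen's restriction on the morphisms of $\PI_n$ cannot be
dropped. Take $X=Y=U_{2,n}$, so that $k_n[X]=k_n[Y]=G_{2,n}$. The
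endomorphism $p\mapsto p(0,0)$ of this algebra sends both generic matrices to
zero. A map inducing it would be constant with value $(0,0)$, which is not a
point of $U_{2,n}$.
\end{remark}

\section{Rational functions on generically free varieties}
\label{sect.free}

We now turn to the birational theory. Every $n$-variety is generically free.
Indeed, only scalar matrices commute with a tuple in $\Umn$, so its
stabilizer is trivial both in $\PGLn$ and in the Lie algebra $\Mn/k$.

\begin{lem}\label{lem.descent}
Let a group $\Gamma$ act on a field $F$. Suppose $F$ is generated by a
$\Gamma$-stable subfield $L$ and a subfield $M$ with
$L^\Gamma\subset M\subset F^\Gamma$. Then
\begin{itemize}
\item[\upshape(a)] every finite-dimensional $\Gamma$-stable $L$-subspace $W$
of $F$ is spanned by $W\cap M$;
\item[\upshape(b)] $M=F^\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $B$ be the $L$-span of $M$; it is a subring with field of fractions
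$F$. Choose an $L$-basis of $B$ inside $M$. Then $\Gamma$ acts on $B$ by
acting on coordinates.

First let $W$ be a $\Gamma$-stable $L$-subspace of $B$, of any dimension.
Take a nonzero $w\in W$ whose support is minimal under inclusion, scaled so
that one coordinate is $1$. For $\gamma\in\Gamma$, the element
${}^\gamma w-w$ of $W$ has strictly smaller support, and so is zero. Hence the
coordinates of $w$ lie in $L^\Gamma$, and $w\in M$. Such elements span $W$,
because the support of any nonzero element of $W$ can be reduced by
subtracting a multiple of one of them.

Now let $W\subset F$ be as in (a). The ideal $\{b\in B\mid bW\subset B\}$ of
$B$ is nonzero and $\Gamma$-stable. By the previous paragraph it contains a
nonzero element of $M$, which is a unit of $B$. Hence $W\subset B$, and the
previous paragraph applies to $W$.

(b) Let $0\ne f\in F^\Gamma$. By (a), with $W=Lf$, we have $\lambda f\in M$
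for some nonzero $\lambda\in L$. Then $\lambda\in L^\Gamma\subset M$, so
$f\in M$.
\end{proof}

\begin{prop}\label{prop.free}
Let $X$ be an irreducible generically free $\PGLn$-variety. Put $L=k(X)$ and
$K=L^{\PGLn}$.
\begin{itemize}
\item[\upshape(a)] The natural map $k_n(X)\otimes_KL\lra\Mn(L)$ is an
isomorphism. Hence $k_n(X)$ is an object of $\CS_n$, with center $K$.
\item[\upshape(b)] The entries of the elements of $k_n(X)$ generate the
field $L$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\PGLn$ act on $\PGLn\times X$ by $\gamma(g,x)=(\gamma g,\gamma x)$. The
function field of this product is $F=L(\PGLn)$; here $\gamma$ acts on $L$ in
the given way and sends $t$ to $\gamma\inv t$. Define an embedding
\[ \rho\colon L\lra F^{\PGLn}\,,\qquad\rho(f)(g,x)=f(g\inv x)\,. \]
It is the identity on $K$, and $\rho(a)=t\inv at$ for $a\in k_n(X)$.

(a) Since $X$ is generically free, (B) applies to the morphism
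$(g,x)\mapsto(x,g\inv x)$. In other words, $F$ is generated by $L$ and
$\rho(L)$, so Lemma~\ref{lem.descent} applies with $M=\rho(L)$.

Define an $L$-linear map $\tau\colon\Mn(L)\lra F$ by
$\tau(a)=\tr(a\,te_{11}t\inv)$. It satisfies
$\tau(\gamma*a)={}^\gamma\tau(a)$. It is also injective: if $\tau(a)=0$, then
$\tr(ae)=0$ for every conjugate $e\in\Mn$ of $e_{11}$, and taking $e=e_{ii}$
and $e=e_{ii}+e_{ij}$ ($i\ne j$) gives $a=0$. By
Lemma~\ref{lem.descent}(a), the image of $\tau$ is spanned by invariants.
Hence $\Mn(L)$ has an $L$-basis of covariants. A linear combination of this
basis is a covariant exactly when its coefficients lie in $K$, which proves
the isomorphism. It follows that $k_n(X)$ is central simple of degree $n$
over $K$. Finally, $K/k$ is finitely generated, being a subextension
of $L/k$.

(b) Let $L_0\subset L$ be the field generated by these entries; it contains
$K$. Let $F_0\subset F$ be the field generated by $L$ and $\rho(L_0)$. Then
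$F_0$ contains the entries of $t\inv at$ for all $a\in k_n(X)$, and hence, by
(a), for all $a\in\Mn(L)$. The $(1,j)$ entry of $t\inv e_{1i}t$ is
$(t\inv)_{11}t_{ij}$, so $F_0$ contains every ratio $t_{ij}/t_{11}$. Thus
$F_0=F$. Lemma~\ref{lem.descent}(b), with $M=\rho(L_0)$, now gives
$\rho(L_0)=F^{\PGLn}\supset\rho(L)$, whence $L_0=L$.
\end{proof}

\begin{prop}\label{prop.fractions}
If $X$ is an irreducible $n$-variety, then $k_n(X)$ is the total ring of
fractions of $k_n[X]$.
\end{prop}

\begin{proof}
Let $A$ be the total ring of fractions of $R=k_n[X]$, and $K$ its center.
By (S) we may write $A\subset A\otimes_KE=\Mn(E)$, with $E/K$ finite Galois.
Let $r_1,\dots,r_m\in R$ be the projections, and put $\xi_i=t\,r_i\,t\inv$, as
in the proof of Theorem~\ref{thm.exist}. Then $\calI(X_\xi)=\calI(X)$, so
$X_\xi=X$ by Theorem~\ref{thm.null}. By Lemma~\ref{lem.locus}, we may
identify $k(X)$ equivariantly with the field $L\subset E(\PGLn)$ generated by
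the entries of $\xi$; then $k_n[X]\subset\Mn(L)$ becomes $tRt\inv$. Every
element of $A$ is a fraction of two elements of $R$, so
$tAt\inv\subset\Mn(L)$. Therefore
\[ tAt\inv\subset k_n(X)\qquad\text{and}\qquad K\subset L^{\PGLn}\,. \]
If the second inclusion is an equality, then so is the first, since by
Proposition~\ref{prop.free}(a) both algebras then have dimension $n^2$
over $K$.

An invariant element of $E(\PGLn)$ is constant on the Zariski dense subset
$\GLn(k)$ of $\GLn(E)$, and so lies in $E$. Thus $L^{\PGLn}\subset L\cap E$.
Let $\sigma\in\Gal(E/K)$. By (S), there is an $h\in\GLn(E)$ with
$\sigma(a)=h\inv ah$ for all $a\in A$. Extend $\sigma$ to $E(\PGLn)$ by
sending $t$ to $th$. The extension fixes $tat\inv$ for all $a\in A$, and hence
fixes $L$ pointwise. So every $\sigma$ fixes $L\cap E$, and
$L\cap E\subset K$.
\end{proof}

\section{Rational maps}
\label{sect.ratl}

Dominant equivariant rational maps $f\colon X\dashrightarrow Y$ correspond
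bijectively to equivariant $k$-embeddings $j\colon k(Y)\lra k(X)$, and $f^*$
is obtained by applying $j$ to matrix entries.

\begin{prop}\label{prop.full}
Let $X$ and $Y$ be objects of $\Bir_n$, and let
$\alpha\colon k_n(Y)\lra k_n(X)$ be a $k$-algebra homomorphism. Then there is
exactly one equivariant $k$-embedding $j\colon k(Y)\lra k(X)$ such that
$j(a)=\alpha(a)$ for all $a\in k_n(Y)$.
\end{prop}

\begin{proof}
Let $\xi=(\xi_1,\dots,\xi_m)$ be a tuple in $k_n(Y)$. We claim that the
entries of $\xi$ and of $\alpha(\xi)$ satisfy the same polynomial relations
over $k$. By Proposition~\ref{prop.free}(a) we may enlarge $\xi$ so that
$m\ge2$ and $\xi$ generates a spanning subalgebra of $\Mn(k(Y))$. Since
$k_n(Y)$ is simple, $\alpha$ is injective. By Lemma~\ref{lem.span}(a),
$\alpha(\xi)$ then generates a spanning subalgebra of $\Mn(k(X))$. So the
$n$-varieties $X_\xi$ and $X_{\alpha(\xi)}$ of Lemma~\ref{lem.locus} are both
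defined. They have the same ideal in $\Gmn$, because
$p(\alpha(\xi))=\alpha(p(\xi))$ for $p\in\Gmn$. By Theorem~\ref{thm.null}
they are equal, which is the claim.

Consequently, sending each entry of each $a\in k_n(Y)$ to the corresponding
entry of $\alpha(a)$ defines an injective homomorphism on the $k$-algebra
generated by these entries. By Proposition~\ref{prop.free}(b), it extends
uniquely to an embedding $j$ of $k(Y)$. Equivariance can be checked on the
same generators: for $a\in k_n(Y)$,
\[ j({}^\gamma a)=j(\gamma\inv a\gamma)=\gamma\inv\alpha(a)\gamma
   ={}^\gamma\bigl(j(a)\bigr)\,. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The functor takes values in $\CS_n$ by Proposition~\ref{prop.free}(a), and it
is full and faithful by Proposition~\ref{prop.full}. Let $A$ be an object of
$\CS_n$, with center $K$. Let $R\subset A$ be the $k$-algebra generated by a
$K$-basis of $A$ and finitely many generators of the field $K/k$. Then $R$ is
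an object of $\PI_n$, by (S) and Lemma~\ref{lem.span}(b). The algebra $A$ is
obtained from $R$ by inverting the nonzero elements of $R\cap K$, so it is the
total ring of fractions of $R$. By Theorem~\ref{thm.exist}, $R\simeq k_n[X]$
for an irreducible $n$-variety $X$, and Proposition~\ref{prop.fractions}
gives $A\simeq k_n(X)$.
\end{proof}

\begin{remark}\label{rem.questions}
The four questions at the end of the introduction of~\cite{v} ask whether the
following statements hold in prime characteristic. We give them in our
notation.
\begin{enumerate}
\item Every $X$ in $\Bir_n$ is equivariantly birational to an $n$-variety.
\item For every such $X$, the algebra $k_n(X)$ is central simple of
degree $n$.
\item For an irreducible $n$-variety $X$, the algebra $k_n(X)$ is the total
ring of fractions of $k_n[X]$.
\item Every algebra in $\CS_n$ is isomorphic to some $k_n(X)$.
\end{enumerate}
Statements (2), (3) and (4) are contained in Proposition~\ref{prop.free}(a),
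Proposition~\ref{prop.fractions} and Theorem~\ref{thm2}, respectively. For
(1), Proposition~\ref{prop.free} provides a finite tuple $\xi$ in $k_n(X)$,
of length at least two, which spans $\Mn(k(X))$ and whose entries generate
$k(X)$. By Lemma~\ref{lem.locus}, $X$ is equivariantly birational to $X_\xi$.
\end{remark}

\end{document}
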